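\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{void}[theorem]{}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Alp}{Alp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\codeg}{codeg}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
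\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{Short proofs of dimension inequalities for Alperin weight bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Li conjectured that the simple modules of a block can be matched with its Alperin weights in such a way that dimensions do not increase. They proved this for cyclic and Klein four defect groups, for inertial blocks and for $p$-solvable groups. We give simpler proofs of these results, with all their additional properties. For $p$-solvable groups we obtain the bijection by iterating one explicit functor. It commutes with Galois and group automorphisms by construction, and neither Turull's theorems nor Dade's splitting theorem is needed. The proof for inertial blocks does not use source algebras, and the proof for Klein four defect groups does not use the classification of finite simple groups.
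\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

Fix a prime $p$ and an algebraic closure $k$ of $\F_p$. Modules over group algebras are finite dimensional, and we do not distinguish between a simple module and its isomorphism class. For a finite group $G$, let $\IBr(G)$ be the set of simple $kG$-modules. A {\it weight} of $G$ is a pair $(P,Y)$ consisting of a $p$-subgroup $P$ and a projective simple $kN_G(P)/P$-module $Y$. For $V\in\IBr(G)$ and a weight $(P,Y)$, put
$$\codeg(V)=\frac{|G|}{\dim V},\qquad \dim(P,Y)=\dim Y,\qquad \codeg(P,Y)=\frac{|N_G(P):P|}{\dim Y}.$$

By a block we mean a block idempotent. Let $b$ be a central idempotent of $kG$, let $\br_P:(kG)^P\to kC_G(P)$ be the Brauer homomorphism, and let $\bar b_P$ be the image of $\br_P(b)$ in $kN_G(P)/P$. The pair $(P,Y)$ {\it belongs to} $b$ if $\bar b_PY=Y$. We write $\IBr(G,b)$ for the set of simple $kGb$-modules and $\Alp(G,b)$ for the set of conjugacy classes of weights belonging to $b$. Both sets are acted on by the stabilizer $\HH_b$ of $b$ in $\HH=\Gal(k/\F_p)\times\Aut(G)$. Alperin \cite{Alp} conjectured that they have the same size, and Huang and Li recently asked for more.

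\begin{conjecture}[{\cite[Conjecture 1.2]{HL}}]
For every block $b$ of $kG$ there is a bijection $f:\IBr(G,b)\to\Alp(G,b)$ with $\dim f(V)\leq\dim V$ for all $V$.
\end{conjecture}

Their main results \cite[Theorems 1.3--1.5]{HL} are the three theorems below. The purpose of this paper is to prove them more simply.

\begin{theorem}\label{theo:cyclic}
If a block $b$ of $kG$ has a cyclic or Klein four defect group, then there is an $\HH_b$-equivariant bijection $f:\IBr(G,b)\to\Alp(G,b)$ with $\dim f(V)\leq\dim V$ for all $V$.
\end{theorem}

In the Klein four case, the proof in \cite{HL} rests on a self-injectivity theorem of Kessar and Linckelmann \cite[Theorem 1.10]{KL}, which depends on the classification of finite simple groups. We match both sets with orbits of the Heller operator, for which Erdmann's list of Morita types suffices. In the cyclic case the argument of \cite{HL} is already short. We keep it, and only replace a Morita equivalence by a computation with relative traces.

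A block is {\it inertial} if some bimodule with an endopermutation source induces a Morita equivalence between it and its Brauer correspondent.

\begin{theorem}\label{theo:inertial}
If $b$ is an inertial block of $kG$, then there is a bijection $f:\IBr(G,b)\to\Alp(G,b)$ with $\dim f(V)\leq\dim V$ for all $V$.
\end{theorem}

Huang and Li determine the source algebra of $b$ and then transfer an inequality from source algebras to block algebras. We read off the inequality from the vertex of the bimodule, by one application of the Green correspondence.

\begin{theorem}\label{theo:solvable}
If $G$ is $p$-solvable and $b$ is a block of $kG$, then there is a bijection $f:\IBr(G,b)\to\Alp(G,b)$ with the following properties:
\begin{enumerate}[{\rm (i)}]
\item $\dim f(V)\leq\dim V$ for all $V$.
\item $\codeg(V)_{p'}^2\equiv\codeg(f(V))_{p'}^2\pmod p$ for all $V$.
\item $f$ is $\HH_b$-equivariant.
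\end{enumerate}
\end{theorem}

In \cite{HL}, condition (iii) is obtained for the subgroup $\Gal(k/\F_p)_b$ only. The proof there quotes Theorems 6.1 and 7.1 of Turull \cite{Tur14} and follows the dimensions through their proofs.

The main simplification of this paper concerns Theorem \ref{theo:solvable}. Like the earlier work on weights of $p$-solvable groups \cite{IN,Puig10,Tur14}, we pass repeatedly to normalizers by a correspondence of Glauberman type. The difficulty is to match the simple modules lying above two corresponding characters. Such a matching goes back to Dade \cite{Dade}. Turull \cite{Tur08} made it equivariant, and the result closest to our Proposition \ref{prop:step} is due to Fu \cite{Fu}. This approach compares cohomology classes by Dade's splitting theorem for endopermutation modules (see \cite[Theorem 7.9.1]{Lin}), and controls the Galois action by Brauer--Clifford groups or by $\HH$-triples. We write the matching down instead. For $P$ elementary abelian, the generic element $\sum_{x\in P}t_x(x-1)$ of the radical of $kP$ defines a functor $V\mapsto V\at P$ from $kG$-modules to $kN_G(P)$-modules. A count of Jordan blocks (Lemma \ref{lem:line}) takes the place of the splitting theorem, and equivariance is automatic because the functor involves no choices. The rest is Brauer's first main theorem and Clifford theory.

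Section \ref{s2} collects conventions. Sections \ref{s3}, \ref{s4} and \ref{s5} contain the proofs of Theorems \ref{theo:cyclic}, \ref{theo:inertial} and \ref{theo:solvable}, in this order. Section \ref{s5} is independent of Sections \ref{s3} and \ref{s4}.

\section{The action of automorphisms and relative weights}\label{s2}

\begin{void}\label{void:twist}
\textbf{Twisting.} Let $h=(\sigma,\varphi)$, where $\sigma\in\Gal(k/\F_p)$ and $\varphi:G\to G'$ is a group isomorphism. Then $h$ defines a ring isomorphism $kG\to kG'$, $\sum\alpha_gg\mapsto\sum\sigma(\alpha_g)\varphi(g)$, and similar isomorphisms for all subquotients of $G$. Transporting a module $V$ along it gives a module ${}^hV$. This operation is an exact equivalence. It preserves dimensions and is compatible with induction, restriction and Brauer homomorphisms, hence with heads, projective covers, defect groups and the Green correspondence. The group $\HH$ acts on simple modules in this way, and on weights by ${}^h(P,Y)=(\varphi(P),{}^hY)$. On conjugacy classes of weights this is the action used in \cite{HL}.

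Inner automorphisms act trivially on $\IBr(G,b)$ and $\Alp(G,b)$. So, for a block $b$, it is enough to check $\HH_b$-equivariance on the elements that stabilize a given defect group.
\end{void}

\begin{void}\label{void:relative}
\textbf{Relative weights} (cf.\ \cite[Definition 4.4]{MRR}). Let $L\unlhd G$. An {\it $L$-weight} of $G$ is a pair $(P,Y)$, where $P$ is a $p$-subgroup of $L$ and $Y$ is a simple $kN_G(P)/P$-module whose restriction to $N_L(P)/P$ is projective. Let $\Alp_L(G)$ be the set of $G$-conjugacy classes of $L$-weights. Thus $\Alp_1(G)=\IBr(G)$, and the $G$-weights are the weights. Every $L$-weight $(P,Y)$ belongs to exactly one block $b$ of $kG$, in the sense that $\bar b_PY=Y$.

If $b=\sum\beta_gg$ is a central idempotent of $kG$ and $n\in N_G(P)$, then the coefficient of $nP$ in $\bar b_P$ is $\sum_{g\in nP}\beta_g$. Indeed, $P$ acts on $nP$ by conjugation, and the nontrivial orbits contribute $0$ to this sum. Consequently, if $Q\leq P$ and $N_G(P)\leq N_G(Q)$, then
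\begin{equation}\label{eq:transitive}
\overline{(\bar b_Q)}_{P/Q}=\bar b_P\quad\text{in }kN_G(P)/P.
\end{equation}
\end{void}

\section{On cyclic and Klein four defect groups and proof of Theorem \ref{theo:cyclic}}\label{s3}

\begin{notation}\label{not:local}
In this section and the next, $b$ is a block of $kG$ with a defect group $D$ and a fusion system $\FF$ on $D$. Put $N=N_G(D)$ and $H=DC_G(D)$, and let $c=\br_D(b)$ be the Brauer correspondent of $b$. Recall that $c$ is the sum of one $N$-orbit of blocks $e$ of $kH$. Each such $e$ lies in $kC_G(D)$ and has a unique simple module $T_e$, and the inertial quotient $N_e/H$ is a $p'$-subgroup of $\Out(D)$; see \cite[Chapter 6]{Lin}. Here and below, a subscript as in $N_e$ denotes a stabilizer.
\end{notation}

The following lemma is well known. By Burnside's fusion theorem, its hypothesis holds when $D$ is abelian.

\begin{lemma}\label{lem:weights}
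If $D$ is normal in $\FF$, then $U\mapsto(D,U)$ is a bijection $\IBr(N,c)\to\Alp(G,b)$.
\end{lemma}

\begin{proof}
Up to conjugacy, the first component of a weight belonging to $b$ is an $\FF$-centric subgroup $Q\leq D$ with $O_p(\Out_\FF(Q))=1$; see \cite[Section 5]{Kes}. As $D$ is normal in $\FF$, we have $\Out_D(Q)\unlhd\Out_\FF(Q)$. Hence $N_D(Q)=QC_D(Q)=Q$, and $Q=D$. Conversely, a simple $kNc$-module is relatively $D$-projective with $D$ acting trivially, so it is a projective $kN/D$-module.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemmas 3.1 and 3.2]{HL}}]\label{lem:small}
If $N_e/H$ is cyclic, then $\dim U\leq\dim V$ for all $U\in\IBr(N,c)$ and $V\in\IBr(G,b)$.
\end{lemma}

\begin{proof}
Since $N_e/H$ is cyclic, every simple $kN_ee$-module is an extension of $T_e$ \cite[Theorem 8.12 and Corollary 8.20]{Nav}. So all simple $kNc$-modules have dimension $|N:N_e|\dim T_e$, and it suffices to show that $cV\neq0$. Write $b=\Tr_D^G(a)$ with $a\in(kGb)^D$. As $\br_D(a-ac)=0$, the element $\Tr_D^G(a-ac)$ is a sum of relative traces from proper subgroups of $D$, and so lies in the radical of the local ring $Z(kGb)$. Thus $\Tr_D^G(ac)$ is a unit of $Z(kGb)$. It lies in the ideal of $kG$ generated by $c$, so $c$ does not annihilate $V$.
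\end{proof}

Let $\Omega$ be the Heller operator, and call a module $X$ {\it periodic} if $\Omega^nX\cong X$ for some $n>0$. For a block algebra $A$, let $\OO(A)$ be the set of $\Omega$-orbits of indecomposable $A$-modules which are neither projective nor periodic. For a simple $A$-module $V$ with projective cover $P(V)$, put $V'=P(V)/\rad^2P(V)$ if $V$ is periodic, and $V'=V$ otherwise.

\begin{lemma}\label{lem:klein}
Let $D$ be a Klein four group.
\begin{enumerate}[{\rm (i)}]
\item Sending $U$ to the orbit of its Green correspondent is a bijection $\IBr(N,c)\to\OO(kGb)$.
\item Sending $V$ to the orbit of $V'$ is a bijection $\IBr(G,b)\to\OO(kGb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nonprojective indecomposable module is periodic if and only if its source is, which is always the case for a vertex of order $2$. The nonprojective indecomposable $kD$-modules are periodic, except for the pairwise nonisomorphic odd-dimensional modules $\Omega^nk$, $n\in\mathbb Z$; see \cite[Section 4.3]{Ben}. Since $\Omega$ preserves vertices and commutes with taking sources, the indecomposable $kGb$-modules with vertex $D$ and trivial source form a set of representatives for $\OO(kGb)$. These are the Green correspondents of the indecomposable projective $kN/D$-modules in $c$, that is, of the simple $kNc$-modules.

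(ii) The assertion is invariant under Morita equivalence. By Erdmann's theorem (\cite{Erd}, see also \cite[Chapter 12]{Lin}), $kGb$ is Morita equivalent to $kD$, to $kA_4$ or to the principal block algebra of $kA_5$. For the first two algebras, (ii) is the same as (i).

The third algebra has simple modules $k,S_1,S_2$, where $S_1,S_2$ are the natural module of $A_5={\rm SL}_2(4)$ and its Frobenius twist. For $\{i,j\}=\{1,2\}$, the module $P(S_i)$ is uniserial with factors $S_i,k,S_j,k,S_i$. The restriction of $S_i$ to $D$ is indecomposable of dimension $2$, so $S_i$ is periodic. The socles $\omega_1,\omega_2$ of the restrictions of $S_1,S_2$ to $A_4$ are the two nontrivial simple $kA_4$-modules. By Frobenius reciprocity, $\Ind_{A_4}^{A_5}(\omega_i)$ has head $S_i$. It is therefore the Green correspondent of $\omega_i$, and also the unique $5$-dimensional quotient of $P(S_i)$. The module $\Omega(S_j')=\rad^2P(S_j)$ is such a quotient too. By (i), the modules $k,S_1',S_2'$ represent the three orbits.
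\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:cyclic}]
All $p'$-subgroups of $\Aut(D)$ are cyclic. By Lemmas \ref{lem:weights} and \ref{lem:small}, any equivariant bijection $\IBr(G,b)\to\IBr(N,c)$ will do. If $D$ is cyclic, it is a classical fact that sending $V$ to the head of its Green correspondent is a bijection; see \cite[Lemma 4.1]{KS}. If $D$ is a Klein four group, Lemma \ref{lem:klein} provides a bijection. Both are equivariant by \ref{void:twist}.
\end{proof}

\section{On bimodules with a twisted diagonal vertex and proof of Theorem \ref{theo:inertial}}\label{s4}

We keep Notation \ref{not:local}, and regard $kG$-$kN$-bimodules as $k(G\times N)$-modules.

\begin{lemma}\label{lem:bimodule}
Let $M$ be an indecomposable $kGb$-$kNc$-bimodule which is projective as a right module and has a vertex $\Delta=\{(\varphi(x),x)\mid x\in D\}$ with $\varphi\in\Aut(D)$. Then $\dim(M\otimes_{kN}U)\geq\dim U$ for every $kNc$-module $U$.
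\end{lemma}

\begin{proof}
The restriction of $M$ to $H\times N$ has an indecomposable summand $Y$ with vertex $\Delta$. If $(a,n)\in H\times N$ normalizes $\Delta$, then $n$, like $a$, induces an inner automorphism of $D$. So the normalizer of $\Delta$ lies in the normal subgroup $H\times H$, and $Y$ has a Green correspondent $X$ for this subgroup. The restriction of $\Ind_{H\times H}^{H\times N}(X)$ to $H\times H$ is a sum of conjugates of $X$, so this induced module has no summand with a vertex of order less than $|\Delta|$. Hence
$$Y\cong\Ind_{H\times H}^{H\times N}(X)\cong X\otimes_{kH}kN.$$

Let $e,e'$ be the blocks of $kH$ with $eXe'=X$. Clearly $e'c=e'$. We also have $ec=e$. Otherwise $\br_D(eb)=0$, and left multiplication by $eb$ on $M$ would be a sum of relative traces from proper subgroups of $\Delta$. This is impossible, because it is the identity on the summand $X$, which has vertex $\Delta$.

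As $X$ is a nonzero projective right $kHe'$-module, the functor $X\otimes_{kH}-$ is exact and sends $T_{e'}$ to a nonzero $kHe$-module. The latter has dimension at least $\dim T_e=\dim T_{e'}$. Applying the functor to a composition series of $e'U$, we get
$$\dim e(M\otimes_{kN}U)\geq\dim(Y\otimes_{kN}U)=\dim(X\otimes_{kH}e'U)\geq\dim e'U.$$
Multiplication by $|N:N_e|=|N:N_{e'}|$ gives $\dim c(M\otimes_{kN}U)\geq\dim U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:inertial}]
Let $M$ be a $kGb$-$kNc$-bimodule with an endopermutation source which induces a Morita equivalence. We use the following theorem of Puig (\cite[7.6]{Puig99}, \cite[Theorem 9.11.2]{Lin}), as do Huang and Li: such a bimodule has a vertex $\{(\varphi(x),x)\mid x\in D\}$ with $\varphi\in\Aut(D)$, and the fusion systems of $b$ and $c$ are isomorphic. In particular $D$ is normal in $\FF$. By Lemma \ref{lem:weights}, the rule $f(M\otimes_{kN}U)=(D,U)$ for $U\in\IBr(N,c)$ defines a bijection $\IBr(G,b)\to\Alp(G,b)$. Lemma \ref{lem:bimodule} gives the inequality.
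\end{proof}

\section{On a functor for elementary abelian groups and proof of Theorem \ref{theo:solvable}}\label{s5}

\begin{notation}\label{not:functor}
Let $P\neq1$ be an elementary abelian $p$-group. Let $R=k[t_x\mid x\in P]$ be a polynomial ring, with field of fractions $F$, and regard $k$ as the $R$-module on which all $t_x$ act as $0$. Put
$$u=\sum_{x\in P}t_x(x-1)\in RP,$$
so that $u^p=0$. For a $kP$-module $V$, let $u$ act on $V_R=R\otimes_kV$ and define
$$\LL(V)=\ker(u)/u^{p-1}V_R,\qquad V\at P=k\otimes_R\LL(V)^{\vee\vee},$$
where $(-)^\vee=\Hom_R(-,R)$. The rank of the $R$-module $\LL(V)$ is the number of Jordan blocks of size less than $p$ of $u$ on $F\otimes_kV$. For the trivial group we put $V\at1=V$. The following properties are immediate from the definition.
\begin{enumerate}[{\rm (a)}]
\item $V\mapsto V\at P$ is a $k$-linear functor.
\item Suppose that $V$ is a module for a group $\Gamma\unrhd P$, possibly infinite. Then $\Gamma$ acts on $R$ by permuting the $t_x$, and its diagonal action on $V_R$ commutes with $u$. Hence $V\at P$ is a $k\Gamma$-module. An element of $C_\Gamma(P)$ acts on it by the map obtained from (a). If $X$ is a $k\Gamma/P$-module, then $(V\otimes_kX)\at P\cong V\at P\otimes_kX$ as $k\Gamma$-modules.
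\item If $V$ is a $kG$-module, $P\leq G$ and $h=(\sigma,\varphi)$ is as in \ref{void:twist}, then ${}^h(V\at P)\cong({}^hV)\at{\varphi(P)}$. Indeed, applying $h$ and substituting $t_{\varphi(x)}$ for $t_x$ turns the element $u$ for $P$ into the one for $\varphi(P)$.
\end{enumerate}
\end{notation}

The ingredients of this definition are known. Generic Jordan types are studied by Friedlander, Pevtsova and Suslin \cite{FPS}, and Benson and Pevtsova \cite{BP} use subquotients like $\LL(V)$ to attach vector bundles to modules of constant Jordan type. The functor plays the role of Dade's slash construction (cf.\ \cite{Bil}). For $|P|=p$ it is the Tate cohomology $\hat H^0(P,-)$, whose relation with the Glauberman correspondence is due to Alperin and Dade; see \cite[Theorem 1.4.3]{Cot}.

\begin{lemma}\label{lem:brauer}
\begin{enumerate}[{\rm (i)}]
\item If $V$ is induced from a proper subgroup $Q$ of $P$, then all Jordan blocks of $u$ on $F\otimes_kV$ have size $p$, and $V\at P=0$.
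\item Let $P\leq G$, let $V$ be a $kG$-module and let $a\in(kG)^P$. The functor sends multiplication by $a$ on $V$ to multiplication by $\br_P(a)$ on $V\at P$. In particular, $(aV)\at P=\br_P(a)V\at P$ if $a$ is an idempotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $x\in P\setminus Q$. Then $V$ is free over the group generated by $x$. Since $u$ specializes to $x-1$, the rank of $u^{p-1}$ over $F$ is at least $(\dim V)/p$, so all Jordan blocks have size $p$. Thus $\LL(V)$ is a torsion module and its dual is zero.

(ii) A relative trace from $Q<P$ factors through a module induced from $Q$, so the functor sends it to zero. Now $a-\br_P(a)$ is a sum of such traces, and $\br_P(a)\in kC_G(P)$ is covered by \ref{not:functor} (b).
\end{proof}

The next lemma is the key point. The Jordan type in its proof could also be found from the tensor product theorem of \cite{FPS}, as is done for endotrivial modules in \cite[Theorem 5.6]{CFP}. We give a direct argument.

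\begin{lemma}\label{lem:line}
Let $M$ be a $kP$-module such that $\End_k(M)$ is a permutation module with exactly one trivial summand. Then $\dim M\at P=1$ and $\dim M\equiv\pm1\pmod p$.
\end{lemma}

\begin{proof}
Put $S=\End_k(M)$ and $n=\dim M$. The hypothesis gives $n^2\equiv1\pmod p$. On $S_R=\End_R(M_R)$ consider the $R$-linear maps
$$\alpha(s)=\sum_{x\in P}t_x(xsx^{-1}-s),\qquad\beta(s)=us-su=\sum_{x\in P}t_x(xs-sx).$$
Since $P$ is abelian, the formula
$$\Phi(t_{x_1}\cdots t_{x_r}\otimes s)=t_{x_1}\cdots t_{x_r}\otimes sx_1\cdots x_r\qquad(s\in S)$$
defines a degree-preserving $k$-linear automorphism of $S_R$, and the identity $(xsx^{-1}-s)x=xs-sx$ gives $\Phi\alpha=\beta\Phi$. So the graded $R$-modules $\ker\alpha$ and $\ker\beta$ have the same Hilbert function, and hence the same rank.

The map $\alpha$ is the action of $u$ for the $kP$-module $S$. By Lemma \ref{lem:brauer} (i), its kernel has rank $1+(n^2-1)/p$. The kernel of $\beta$ is the centralizer of $u$. It has rank $\sum_{i,j}\min(\lambda_i,\lambda_j)$, where $\lambda_1,\lambda_2,\ldots$ are the sizes of the Jordan blocks of $u$ on $F\otimes_kM$. Multiplying both ranks by $p$ and subtracting $n^2=\sum_{i,j}\lambda_i\lambda_j$, we obtain
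$$\sum_{i,j}\min(\lambda_i,\lambda_j)\bigl(p-\max(\lambda_i,\lambda_j)\bigr)=p-1.$$
All terms are nonnegative, and each $\lambda_i<p$ contributes a diagonal term $\lambda_i(p-\lambda_i)\geq p-1$. Hence exactly one $\lambda_i$ is less than $p$, and $\LL(M)$ has rank $1$.

Modulo torsion, $\LL(M)$ is therefore isomorphic to an ideal of the factorial ring $R$ whose elements have greatest common divisor $1$. A homomorphism from this ideal to $R$ is multiplication by an element of $F$, whose reduced denominator divides all elements of the ideal. Thus $\LL(M)^\vee\cong R$, and $\dim M\at P=1$.
\end{proof}

\begin{void}\label{void:clifford}
\textbf{Clifford theory.} Besides Clifford's theorem and the Clifford correspondence, we use two standard facts.

(i) Let $K$ be a normal subgroup of $p$-power index in a finite group $J$, and let $e$ be a block of $kK$. The sum of the $J$-conjugates of $e$ is a block of $kJ$. It has a defect group $P$ such that $KP=J_e$ and $K\cap P$ is a defect group of $e$. If $e$ is $J$-stable of defect zero, then $kJe$ has a unique simple module, and this module remains simple on restriction to $K$. See \cite[8.11, 9.6, 9.14 and 9.17]{Nav}.

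(ii) Let $J\unlhd I$ be finite groups and $W$ a simple $kJ$-module. Let $\hat I$ be a central extension of $I$ by $k^\times$, with a lift of $J$ to a normal subgroup of $\hat I$. Suppose that $W$ is extended to $\hat I$, with each $\lambda\in k^\times$ acting as $\lambda$. Then $X\mapsto W\otimes_kX$ is a bijection from the simple $k\hat I/J$-modules on which each $\lambda$ acts as $\lambda^{-1}$ to the simple $kI$-modules lying over $W$. Its inverse is $\Hom_{kJ}(W,-)$. See \cite[Chapter III, Section 5]{NT}.
\end{void}

For nonzero rational numbers, write $r\sim s$ if $r/s$ is a $p$-adic unit congruent to $\pm1$ modulo $p$. This is an equivalence relation.

\begin{proposition}\label{prop:step}
Let $K\leq L$ be normal subgroups of a finite group $G$ such that $L/K$ is an elementary abelian $p$-group. For a simple $kG$-module $V$ with projective restriction to $K$, choose a block $e$ of $kK$ with $eV\neq0$ and a defect group $P$ of $e$ as a block of $kL_e$. Then $V\mapsto(P,V\at P)$ is a bijection from the set of these modules to the set of conjugacy classes of $L$-weights $(P,Y)$ of $G$ with $P\cap K=1$. Moreover,
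$$\dim V\at P\leq\dim V\qquad\text{and}\qquad\frac{|G|}{\dim V}\sim\frac{|N_G(P)|}{\dim V\at P}.$$
\end{proposition}

\begin{proof}
A simple $kG$-module $V$ is projective over $K$ exactly when $e$ has defect zero. In this case $P$ is a complement to $K$ in $L_e$ by \ref{void:clifford} (i), and $V$ determines $(e,P)$ up to conjugacy. So fix a $p$-subgroup $P\leq L$ with $P\cap K=1$; it is elementary abelian. Put $N=N_G(P)$ and $C=C_K(P)=N\cap K$. Let $\EE$ be the set of defect zero blocks $e$ of $kK$ which have $P$ as a defect group in $L_e$. Let $\EE^*$ be the set of defect zero blocks of $kC$ whose stabilizer in $N_L(P)$ is $CP$. By \ref{void:clifford} (i) for the normal subgroup $CP/P\cong C$ of $N_L(P)/P$, a simple $kN$-module $Y$ gives an $L$-weight $(P,Y)$ if and only if it lies over a member of $\EE^*$.

\smallskip
{\it Step 1: $e\mapsto e^*=\br_P(e)$ is an $N$-equivariant bijection $\EE\to\EE^*$.} We have $N_{KP}(P)=C\times P$. By Brauer's first main theorem for $KP$ and \ref{void:clifford} (i), $\br_P$ maps the $P$-stable defect zero blocks $e$ of $kK$ with $\br_P(e)\neq0$ bijectively onto the defect zero blocks of $kC$. (This is the Dade--Glauberman--Nagao correspondence.) The map is $N$-equivariant, so $N_e=N_{e^*}$. For such an $e$, the group $P$ lies in a defect group $P'$ of $e$ in $L_e$. As $P'$ is abelian, it lies in $N$, and the stabilizer of $e^*$ in $N_L(P)$ is $N\cap KP'=CP'$. This equals $CP$ if and only if $P'=P$, which proves the claim.

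By the conjugacy of defect groups, members of $\EE$ that are conjugate in $G$ are conjugate in $N$. So it remains to fix $e\in\EE$ and to show that $V\mapsto V\at P$ is a bijection from the simple $kG$-modules over $e$ to the simple $kN$-modules over $e^*$, with the two numerical properties. We may assume that $P\neq1$. Put $I=G_e$ and $J=L_e=KP\unlhd I$. The Frattini argument gives $I=KN_e$.

\smallskip
{\it Step 2: if $V\in\IBr(G)$ lies over $e$, then $V\at P\cong\Ind_{N_e}^N((eV)\at P)$.} Let $z$ be the sum of the $G$-conjugates of $e$. If a $P$-stable conjugate $e'$ has $\br_P(e')\neq0$, then $P$ lies in a defect group of $e'$ in $L_{e'}$, and so $e'\in\EE$ by comparing orders. Hence $\br_P(z)$ is the sum of the $N$-conjugates of $e^*$. By Lemma \ref{lem:brauer} (ii), this sum acts as the identity on $V\at P$, and $e^*V\at P=(eV)\at P$. The claim follows.

\smallskip
{\it Step 3: if $W$ is the simple $kJe$-module, then $W\at P$ is the simple $kCe^*$-module, and}
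\begin{equation}\label{eq:W}
\dim W\at P\leq\dim W,\qquad\frac{|K|}{\dim W}\sim\frac{|C|}{\dim W\at P}.
\end{equation}
We have $kKe\cong\End_k(W)$, compatibly with the action of $P$. The map $\br_P$ sends $(kKe)^P$ onto $kCe^*$, which is a matrix algebra, of degree $m$ say. In a decomposition of $e$ into orthogonal primitive idempotents $i$ of $(kKe)^P$, exactly $m$ terms therefore have $\br_P(i)\neq0$, and their images are primitive. In particular $m\leq\dim W$. For these $i$, the $kP$-module $\End_k(iW)\cong ikKi$ is a summand of the permutation module $kK$, so it is a permutation module. Its Brauer quotient $\br_P(i)kC\br_P(i)$ has dimension $1$, so it has exactly one trivial summand. By Lemma \ref{lem:line}, $\dim(iW)\at P=1$. For the other $i$, we have $(iW)\at P=0$ by Lemma \ref{lem:brauer} (ii). So $W\at P$ has dimension $m$. By the same lemma it is a $kCe^*$-module, hence the simple one.

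Since $e$ has defect zero, $(\dim W)/|K|$ is a $p$-adic unit. Fourier inversion for the ordinary character of $e$, reduced modulo $p$, shows that the coefficient of $1$ in any $a\in kKe$ is $\frac{\dim W}{|K|}\tr_W(a)$. The same applies to $kCe^*$. Take one of the above $i$ with $\br_P(i)\neq0$. The coefficients of $1$ in $i$ and $\br_P(i)$ agree, so
$$\frac{\dim W}{|K|}\dim(iW)\equiv\frac m{|C|}\pmod p.$$
As $\dim(iW)\equiv\pm1\pmod p$ by Lemma \ref{lem:line}, this proves \eqref{eq:W}.

\smallskip
{\it Step 4: conclusion.} The module $W$ is $I$-stable, being unique. Let $\rho:J\to\GL(W)$ be its representation and put
$$\hat I=\{(g,s)\in I\times\GL(W)\mid s\rho(x)s^{-1}=\rho(gxg^{-1})\text{ for all }x\in J\}.$$
This is a central extension of $I$ by $k^\times$. It acts on $W$, and it contains $J$ as a normal subgroup via $x\mapsto(x,\rho(x))$. Let $\hat N$ be the preimage of $N_e$. Then $P$ and $CP$ are normal in $\hat N$, and $\hat N/CP\cong\hat I/J$. By \ref{not:functor} (b), $\hat N$ acts on $W\at P$, with each $\lambda\in k^\times$ acting as $\lambda$. By Step 3, the restriction of $W\at P$ to $CP$ is the unique simple $k(CP)e^*$-module.

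Thus \ref{void:clifford} (ii) applies on both sides, with the same modules $X$. The simple $kIe$-modules are the $W\otimes_kX$, and the simple $kN_ee^*$-modules are the
$$W\at P\otimes_kX\cong(W\otimes_kX)\at P,$$
each occurring once. By Step 2 and the Clifford correspondence, $V\mapsto V\at P$ is the required bijection. Finally, if $eV\cong W\otimes_kX$, then
$$\dim V=|G:I|\dim W\dim X,\qquad\dim V\at P=|N:N_e|\dim W\at P\dim X.$$
Since $|N:N_e|\leq|G:I|$ and $|N_e:C|=|I:K|$, both numerical properties follow from \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:solvable}]
The $p$-solvable group $G$ has a series of characteristic subgroups, from $1$ to $G$, in which each factor is a $p'$-group or an elementary abelian $p$-group. Let $K\leq L$ be consecutive terms. We construct an $\HH$-equivariant bijection $\Alp_K(G)\to\Alp_L(G)$, $(Q,V)\mapsto(P,Y)$, which preserves blocks and satisfies
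\begin{equation}\label{eq:step}
\dim Y\leq\dim V,\qquad\frac{|N_G(Q)|}{\dim V}\sim\frac{|N_G(P)|}{\dim Y}.
\end{equation}
The composite of these bijections along the series then restricts to a bijection $\IBr(G,b)\to\Alp(G,b)$ with properties (i)--(iii).

If $L/K$ is a $p'$-group, then $K$ and $L$ have the same $p$-subgroups $Q$, and $N_K(Q)$ has $p'$-index in $N_L(Q)$. So $\Alp_K(G)=\Alp_L(G)$, and we take the identity.

Otherwise, fix a $p$-subgroup $Q$ of $K$ and put $\bar G=N_G(Q)/Q$, $\bar L=N_L(Q)/Q$ and $\bar K=N_K(Q)/Q$. The $p$-subgroups of $\bar L$ meeting $\bar K$ trivially are the $P/Q$, where $P$ is a $p$-subgroup of $L$ with $P\cap K=Q$. An element of $G$ that conjugates one such $P$ to another, or to itself, normalizes $Q$. Hence Proposition \ref{prop:step}, applied to $\bar K\leq\bar L\leq\bar G$, gives a bijection
$$(Q,V)\longmapsto(P,V\at{P/Q})$$
from the $K$-weights with first component $Q$ to the classes of $L$-weights $(P,Y)$ of $G$ with $P\cap K$ conjugate to $Q$, and this bijection satisfies \eqref{eq:step}. By \ref{void:twist} and \ref{not:functor} (c), these bijections are compatible with twisting by $\HH$ as $Q$ varies, and in particular with conjugation. They therefore combine into an $\HH$-equivariant bijection $\Alp_K(G)\to\Alp_L(G)$. If $\bar b_Q$ acts as the identity on $V$, then $\bar b_P$ acts as the identity on $V\at{P/Q}$, by Lemma \ref{lem:brauer} (ii) and \eqref{eq:transitive}. So blocks are preserved.
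\end{proof}

\end{document}
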